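# Gelfand duality for continuous lattices with two unary operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen proved that continuous lattices are dual to metrically complete semilattices with continuum many unary operations. He asked whether this dual category is a variety. We determine exactly which sets of his operations give a duality. We show that two unary operations and finitely many explicit equations suffice, together with metric completeness, and that one operation never does. We obtain the same optimal reduction for his duality for completely distributive lattices. Finally, we answer his question negatively: the dual of the category of continuous lattices is not a variety in any signature, and is not even a regular category.

## 1. Introduction

Let $I=[0,1]$ and $x^+=\max(x,0)$. Powers $I^S$ carry the pointwise order and the uniform metric. Juxtaposition of maps, and powers of maps, denote composition. Given a parameter $\theta\in(0,1)$, define maps $I\to I$ by
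$$l(x)=\min(x/\theta,1),\qquad r(x)=(x-\theta)^+/(1-\theta).\tag{1}$$

### 1.1 Known results

Let $\mathsf{CL}$ be the category of continuous lattices and maps preserving all meets and directed joins. Its products and equalizers are computed as in sets. Let $I^\circ$ be $I$ with the reverse order, and put
$$C(X)=\mathsf{CL}(X,I^\circ)\subseteq I^X.$$
Then $W=C(I^\circ)$ is the monoid of continuous nondecreasing maps $I\to I$ fixing $0$. This is the setting of [Ch] after the substitution $x\mapsto1-x$, which turns the meets of the dual algebras into joins.

For $G\subseteq W$, a *$G$-algebra* is a join-semilattice with $0$ and a unary operation for each $g\in G$. Each $C(X)$ is a uniformly closed $G$-subalgebra of $I^X$.

Chen's main theorem [Ch, Theorem 1.1] says that $C$ is a dual equivalence between $\mathsf{CL}$ and complete $W$-modules. A *$W$-module* is a join-semilattice with $0$ and a $W$-action preserving finite joins in each variable. It is *complete* if $\inf\{\varepsilon:(a-\varepsilon)^+\le b\}$ vanishes only when $a\le b$, and its symmetrization is a complete metric. We use the following consequences.

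- **(C1)** Every $W$-homomorphism $C(X)\to C(Y)$ is induced by a unique morphism $Y\to X$. In particular, $C(X)$ separates the points of $X$.
- **(C2)** Every uniformly closed $W$-subalgebra of a power of $I$ is isomorphic to some $C(X)$.

Let $\mathsf{CD}$ be the category of completely distributive lattices and complete homomorphisms. Put $D(X)=\mathsf{CD}(X,I)$, and let $U=D(I)$ be the monoid of nondecreasing surjections of $I$. Call $B\subseteq I^S$ *stackable* if it contains every $c\in I^S$ with $lc,rc\in B$. For $U$-invariant $B$, this does not depend on $\theta$. Chen's second duality [Ch, Theorem 1.2 and §4] gives:

- **(D1)** Every monotone $U$-equivariant map $D(X)\to D(Y)$ is induced by a unique morphism $Y\to X$.
- **(D2)** Each $D(X)$ is $U$-invariant, uniformly closed and stackable. Conversely, every such subset of a power of $I$ is isomorphic, as a poset with $U$-action, to some $D(X)$.

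Both dualities use continuum many operations and axioms. Chen ends by asking whether complete $W$-modules can be axiomatized equationally, so that $\mathsf{CL}^{\mathrm{op}}$ would be a variety.

The analogous question has a positive answer, with infinitary operations, for compact Hausdorff spaces and compact ordered spaces. In both cases finite axiomatizations are known [MR, Ab]. It was recently answered positively for separated metric compact Hausdorff spaces [AH]. I know of no earlier answer for $\mathsf{CL}$, and no earlier reduction of Chen's signatures.

### 1.2 New results

Call $u\in W$ *flat* if it vanishes on a neighbourhood of $0$. A *word* in $G$ is a possibly empty composite of members of $G$. Let $T_G\subseteq W$ be the set of unary term functions, that is, finite joins of words.

**Theorem 1 (all signatures).** Let $G\subseteq W$.

1. The functor $C$ from $\mathsf{CL}^{\mathrm{op}}$ to $G$-algebras is fully faithful if and only if both conditions below hold.
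   - **(R1)** The only nondecreasing maps $\psi:I\to I$, continuous or not, that fix $0$ and commute with $G$ are $0$ and $\mathrm{id}$.
   - **(R2)** There is no $c\in(0,1]$ with $g(c)=0$ for all flat $g\in G$ and $g(c)=c$ for all nonflat $g\in G$.
2. The following are equivalent.
   - **(a)** $C$ is a dual equivalence between $\mathsf{CL}$ and the $G$-algebras isomorphic to uniformly closed subalgebras of powers of $I$.
   - **(b)** $T_G$ is uniformly dense in $W$.
   - **(c)** For all $0\le p<q\le1$ and $0<\varepsilon<y\le1$, some word $w$ satisfies $w(p)<\varepsilon$ and $y-\varepsilon<w(q)\le w(1)<y+\varepsilon$.

Finitary operations of higher arity add nothing. An operation $I^n\to I$ under which all $C(X)$ are closed belongs to $C((I^\circ)^n)$. It therefore has the form $\max_i g_i(x_i)$ with $g_i\in W$, and is interdefinable with the $g_i$ over $\vee,0$.

The next two theorems need a distance defined from two operations. Fix $\theta$. The *cells* are the closed intervals obtained from $I$ by repeatedly splitting an interval $J$ into a left part $J^-$ and a right part $J^+$, in the ratio $\theta:(1-\theta)$. In a poset $A$ with monotone operations $l,r$, put
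$$z_I=\mathrm{id},\qquad z_{J^-}=lz_J,\qquad z_{J^+}=rz_J,$$
$$\rho(a,b)=\sup\bigl(\{0\}\cup\{\min J-\max K: J,K\text{ cells},\ z_Ja\not\le z_Kb\}\bigr).$$
Call $A$ *Archimedean* if $\rho(a,b)=0$ implies $a\le b$. Call it *complete* if, in addition, $\max(\rho(a,b),\rho(b,a))$ is a complete metric. On subalgebras of $I^S$ this is the uniform metric (§3).

**Theorem 2 (continuous lattices).** Let $\mathcal V$ be the variety of join-semilattices with $0$ and two unary operations $d,h$ that preserve $\vee$ and $0$ and satisfy the following axioms, where $tx$ abbreviates $hx\vee d^2h^4x$:
$$x\le dx,\qquad dt^4x\le x,\qquad d^2tx=dt^2dx,\qquad d^2t^2x=dt^4dx,\qquad t^8x=0.$$
Take $\theta=\frac12$, $l=d$ and $r=dt^4$. The interval $I$ belongs to $\mathcal V$ with
$$d(x)=\min(2x,1),\qquad h(x)=\min\left(x-\tfrac18,\ \tfrac x4+\tfrac{11}{32}\right)^+.$$
Up to isomorphism, the Archimedean members of $\mathcal V$ are exactly the subalgebras of powers of $I$. The functor $C$ is a dual equivalence between $\mathsf{CL}$ and the complete members of $\mathcal V$. No $G\subseteq W$ with fewer than two elements makes $C$ full.

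**Theorem 3 (completely distributive lattices).** A *golden poset* is a poset with monotone operations $L,R$ satisfying
$$Rx\le x\le Lx,\qquad LLRx=RRLx.$$
Morphisms are monotone maps preserving $L,R$. Put $\tau=(1+\sqrt5)/2$, $\theta=1/\tau$, $l=L$ and $r=R^2$. Call a golden poset *stackable* if, whenever $l^nb\le r^na$ for all $n$, there is $c$ with $lc=a$ and $rc=b$.

Equip $I$ with $L(x)=\min(\tau x,1)$ and $R(x)=1-L(1-x)$. Then $D$ is a dual equivalence between $\mathsf{CD}$ and complete stackable golden posets. With the order and fewer than two operations from $U$, the functor $D$ is never full.

**Theorem 4 (Chen's question).** The category $\mathsf{CL}^{\mathrm{op}}$ is not regular, and its only regular projective object is the one-point lattice. It is not monadic over any power of $\mathsf{Set}$. Nor is it equivalent to any class of structures closed under products and substructures, with all homomorphisms, even in a many-sorted signature with a set of infinitary operations and relations.

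Thus completeness in Theorem 2 cannot be replaced by equations, even after a change of language.

**Sources.** Theorems 1–3 use (C1)–(D2) as inputs. The operations $l,r$ for $\theta=\frac12$ are Freyd's zoom operators [Fr]. The identities in §4 are modelled on signed-digit arithmetic. The identity $LLR=RRL$ is the relation $100=011$ of golden ratio notation [DG]. The second example in §6 is in the spirit of Stralka's failure of congruence extension [St] and of work on dimension-raising homomorphisms [HM].

## 2. Proof of Theorem 1

**Lemma 5.** If (R1) and (R2) hold, every $G$-homomorphism $\varphi:W\to I$ is evaluation at a point.

*Proof.* No continuity of $\varphi$ is assumed.

*Step 1: locating the point.* For $p\in[0,1)$, let $W_p$ consist of the $u\in W$ vanishing on a neighbourhood of $[0,p]$. Put
$$\psi_p(y)=\sup\{\varphi(u):u\in W_p,\ u(1)\le y\}.$$
This map is nondecreasing and fixes $0$.

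Choose $1>p_1>p_2>\cdots$ converging to $p$. Choose $e_n\in W$ equal to $0$ on $[0,p_{n+1}]$ and to $1$ on $[p_n,1]$. The functions $y\cdot e_n$ increase with $n$ and are cofinal in $\{u\in W_p:u(1)\le y\}$. Hence $\psi_p(y)=\lim_n\varphi(y\cdot e_n)$.

For $g\in G$ we have
$$g(y)\cdot e_{n-1}\le g\circ(y\cdot e_n)\le g(y)\cdot e_{n+1}.$$
Apply $\varphi$ and let $n\to\infty$. Since $g$ is continuous, $g\psi_p(y)=\psi_pg(y)$. By (R1), $\psi_p$ is $0$ or $\mathrm{id}$.

The maps $\psi_p$ decrease as $p$ increases. So there is $\xi\in I$ such that $\psi_p=\mathrm{id}$ for $p<\xi$ and $\psi_p=0$ for $p>\xi$.

*Step 2: $\varphi(u)\ge u(\xi)$ for every $u\in W$.* This is trivial if $\xi=0$. For $p<\xi$ we have $u\ge u(p)\cdot e_n$ for all $n$, so $\varphi(u)\ge\psi_p(u(p))=u(p)$. Let $p\uparrow\xi$.

*Step 3: $\varphi(u)\le u(\xi)$ for flat $u$.* Every flat $v$ satisfies $\varphi(v)\le\psi_0(v(1))\le v(1)$. This settles the case $\xi=1$.

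Otherwise take $\xi<p<q\le1$ and $e\in W_p$ equal to $1$ on $[q,1]$. Then $\varphi(e)\le\psi_p(1)=0$ and $u\le\min(u,u(q))\vee e$. Since $\min(u,u(q))$ is flat, $\varphi(u)\le u(q)$. Let $q\downarrow\xi$.

*Step 4: the germ at $0$ contributes nothing.* Put $u_\delta(x)=u(\min(x,\delta))$ and
$$\varphi_0(u)=\lim_{\delta\downarrow0}\varphi(u_\delta),\qquad c=\sup_{u\in W}\varphi_0(u).$$
The limit exists by monotonicity. If $u\le v$ near $0$, then $\varphi_0(u)\le\varphi_0(v)$; in particular $\varphi_0$ vanishes on flat maps. For $g\in G$, continuity gives $\varphi_0(gu)=g\varphi_0(u)$, and hence
$$g(c)=\sup_u\varphi_0(gu)\le c.$$

If $g$ is flat, then so is each $gu$, and $g(c)=0$.

If $g$ is not flat, then $k(x)=x\cdot g(x)$ is a homeomorphism from $I$ onto $[0,g(1)]$, and $k\le g$. Given $u\in W$, put $v=k^{-1}\circ\min(u,g(1))\in W$. Then $gv\ge u$ near $0$, so $g(c)\ge\varphi_0(u)$. Thus $g(c)=c$.

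By (R2), $c=0$. Now let $u\in W$ and $0<\delta<1$. Choose a flat $e$ equal to $1$ on $[\delta,1]$. Then $u=u_\delta\vee\min(u,e)$, so Step 3 gives $\varphi(u)\le\max(\varphi(u_\delta),u(\xi))$. Letting $\delta\downarrow0$ gives $\varphi(u)\le u(\xi)$. ∎

**Proof of part 1.** Assume (R1) and (R2), and let $H:C(X)\to C(Y)$ be a $G$-homomorphism. For $a\in C(X)$ and $y\in Y$, the map $u\mapsto H(ua)(y)$ is a $G$-homomorphism $W\to I$. By Lemma 5 it is evaluation at a point. Taking $u=\mathrm{id}$ shows that the point is $H(a)(y)$. So $H(ua)=uH(a)$ for all $u\in W$, and (C1) applies.

Conversely, suppose $C$ is full. For the two-element lattice $2$ we have $C(2)\cong I$, and morphisms $2\to X$ correspond to points of $X$. So every $G$-homomorphism $C(X)\to I$ is an evaluation. For $X=2$ this is (R1).

Suppose $c$ violates (R2). Define $\varphi:W\to I$ to be $0$ on flat maps and $c$ on the others. A join is flat exactly when both its terms are, and a composite is flat exactly when at least one factor is. Hence $\varphi$ is a $G$-homomorphism. The only evaluation vanishing on all flat maps is evaluation at $0$, whereas $\varphi(\mathrm{id})=c>0$. This contradicts fullness. ∎

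**Proof of part 2.**

*(b)⇒(c).* Take $u\in W$ with $u(p)=0$ and $u(q)=u(1)=y$. Choose a join of words at distance less than $\varepsilon$ from $u$. The join is nonempty because $\varepsilon<y$. Among its words, one with the largest value at $q$ is as required.

*(c)⇒(b).* Given $u\in W$ and $\varepsilon>0$, choose $0=x_0<\dots<x_n=1$ with $u(x_i)-u(x_{i-1})<\varepsilon$. For each $i$ with $u(x_i)>0$, choose a word $w_i$ with
$$w_i(x_{i-1})<\varepsilon,\qquad u(x_i)-\varepsilon<w_i(x_i)\le w_i(1)<u(x_i)+\varepsilon.$$
Let $x\in[x_{j-1},x_j]$. Then $w_i(x)<u(x)+2\varepsilon$ for $i\le j$, and $w_i(x)<\varepsilon$ for $i>j$. If $u(x_{j-1})>0$, then $w_{j-1}(x)>u(x)-2\varepsilon$; otherwise $u(x)<\varepsilon$. So $\bigvee_iw_i$ is within $2\varepsilon$ of $u$.

*(b) and (c) imply (a).* For each $c>0$, condition (c) gives a word with $0<w(c)<c$. So $\{0,c\}$ is not $G$-invariant, and (R2) holds.

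Let $\psi$ be nondecreasing, fix $0$ and commute with $G$. Suppose $\psi(x)>x$ for some $x$. For $z>0$ and small $\varepsilon>0$, choose a word with $w(x)<z$ and $w\psi(x)>1-\varepsilon$. Then $\psi(z)\ge\psi w(x)>1-\varepsilon$. Thus $\psi=1$ on $(0,1]$. A word with $0<w(1)<1$ now contradicts $\psi w(1)=w\psi(1)$.

Suppose instead that $\psi(x)<x$ for some $x$. For $z<1$, choose a word with $w(x)>z$ and $w\psi(x)<\varepsilon$. This gives $\psi(z)<\varepsilon$, so $\psi=0$ on $[0,1)$. If $\psi(1)>0$, a word with $0<w\psi(1)\le w(1)<1$ contradicts $\psi w(1)=w\psi(1)$. So $\psi=0$, and (R1) holds.

By part 1, $C$ is fully faithful. By (b), every uniformly closed $G$-subalgebra of $I^S$ is a $W$-subalgebra. Now (C2) gives (a).

*(a)⇒(b).* The uniform closure $\overline{T_G}\subseteq W$ is a closed $G$-subalgebra of $I^I$, so it is isomorphic to some $C(X)$. By fullness, the resulting embedding $C(X)\to W=C(I^\circ)$ is induced by a morphism. It is therefore $W$-equivariant. Its image $\overline{T_G}$ is thus $W$-invariant and contains $\mathrm{id}$, so it equals $W$. ∎

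**Examples.**

(i) Halving and squaring alone make $C$ fully faithful. Condition (R2) holds because $x/2$ has no positive fixed point. A map $\psi$ as in (R1) has $\psi(1)\in\{0,1\}$. If $\psi(1)=1$, then $\psi$ fixes the dense set of numbers $2^{-n/2^k}$, so $\psi=\mathrm{id}$. All terms are at most $\mathrm{id}$, so (b) fails. Thus the two parts of Theorem 1 describe different classes of signatures.

(ii) Condition (R2) does not follow from (R1). Let $G$ consist of all nonflat maps fixing $\frac12$, together with $\frac12(x-\frac12)^+$. Then $c=\frac12$ violates (R2). Every $y>0$ equals $w(1)$ for some word, so a map $\psi$ as in (R1) is determined by $\psi(1)$. Commuting with a homeomorphism whose fixed points are $0,\frac12,1$ forces $\psi(1)\in\{0,\frac12,1\}$. If $\psi(1)=\frac12$, then $\psi(\frac12)=\frac12$ and $\psi(\frac14)=0$. This is impossible, since some $g\in G$ sends $\frac14$ to $\frac12$. So (R1) holds.

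## 3. A representation lemma

Fix $\theta$. A *zoom poset* is a poset with monotone operations $l,r$ such that
$$r\le\mathrm{id}\le l,\qquad l^nr\le r^nl\quad(n\ge0).$$
A *zoom semilattice* is a zoom poset with finite joins, including $0$, that are preserved by $l$ and $r$.

With the operations (1), $I$ is a zoom semilattice. On $I$, the map $z_J$ is $0$ to the left of $J$, affine on $J$, and $1$ to the right of $J$. A *character* of a zoom poset is a monotone map to $I$ preserving $l,r$. For a zoom semilattice, we also require it to preserve finite joins.

In $I$ we have $\rho(x,y)=(x-y)^+$. Indeed, $z_Jx>z_Ky$ forces $x>\min J$ and $y<\max K$. Conversely, if $x>y$, there are cells $J,K\subseteq[y,x]$ with $\min J-\max K$ arbitrarily close to $x-y$, and these have $z_Jx=1$ and $z_Ky=0$. Consequently, on every $\{l,r\}$-invariant subset of $I^S$,
$$\rho(a,b)=\sup_{i\in S}(a_i-b_i)^+.\tag{2}$$
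By the definition of $\rho$, monotone maps preserving $l,r$ do not increase it.

**Lemma 6.** In a zoom poset or zoom semilattice $A$,
$$\rho(a,b)=\sup\{(f(a)-f(b))^+:f\text{ a character of }A\}.$$
Hence, if $A$ is Archimedean, its characters give an isometric order-embedding of $A$ into a power of $I$.

*Proof.* The inequality $\ge$ follows from the preceding remarks. For the converse, we first show that in $A$
$$\min J\ge\max K\ \Longrightarrow\ z_J\le z_K.\tag{3}$$
Let $P$ be the smallest cell containing $J$ and $K$. Then $J\subseteq P^+$ and $K\subseteq P^-$, so $z_J=wrz_P$ and $z_K=w'lz_P$ for words $w,w'$ in $l,r$. For large $n$ we have $w\le l^n$ and $r^n\le w'$. Therefore $z_J\le l^nrz_P\le r^nlz_P\le z_K$.

For $c\in A$, define
$$f_c(a)=\sup\bigl(\{0\}\cup\{\min J:z_Ja\not\le c\}\bigr).$$
By the definition and (3), the number $y=f_c(a)$ satisfies, for all cells $J$,
$$\min J>y\Rightarrow z_Ja\le c,\qquad \max J<y\Rightarrow z_Ja\not\le c.\tag{4}$$
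Only one $y\in I$ can satisfy (4), because every nonempty open subinterval of $I$ contains a cell.

The map $f_c$ is monotone. In the semilattice case it preserves finite joins, since each $z_J$ does.

To see that $f_c$ preserves $l$ and $r$, let $P$ be a cell and let $\alpha:I\to P$ be the increasing affine bijection. For each cell $J$, the interval $\alpha(J)$ is a cell, and $z_Jz_P=z_{\alpha(J)}$ as words. Put $y=z_P(f_c(a))$.

- If $\min J>y$, then $y<1$, so $f_c(a)\le\alpha(y)<\min\alpha(J)$. Hence $z_Jz_Pa\le c$.
- If $\max J<y$, then $y>0$, so $f_c(a)\ge\alpha(y)>\max\alpha(J)$. Hence $z_Jz_Pa\not\le c$.

By uniqueness in (4), $f_c(z_Pa)=z_P(f_c(a))$. So $f_c$ is a character.

Finally, suppose $z_Ja\not\le z_Kb$, and take $c=z_Kb$. By (4), $f_c(a)\ge\min J$ and $f_c(b)\le\max K$. This proves $\le$. ∎

In the next two sections, $A$ and $I$ satisfy the same axioms. A map $f:A\to I$ *respects* a unary term $v$ if $f(va)=v(f(a))$ for all $a$. We use the following observation repeatedly.

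**Cancellation.** If $f$ respects $u$ and $uv$, then $u(f(va))=u(v(f(a)))$. If this holds for a family of terms $u$ separating the points of $I$, then $f$ respects $v$.

## 4. Proof of Theorem 2

**The interval satisfies the axioms.** Write $[x]=\min(x^+,1)$. The map $h$ equals $(x-\frac18)^+$ on $[0,\frac58]$ and $\frac x4+\frac{11}{32}$ on $[\frac58,1]$. Since $h\le\frac{19}{32}<\frac58$, we have $h^4(x)=(h(x)-\frac38)^+$. Therefore
$$t(x)=\max\left(h(x),\,4h(x)-\tfrac32\right)=\left(x-\tfrac18\right)^+.\tag{5}$$
It follows that
$$dt^4(x)=[2x-1],\qquad d^2t(x)=dt^2d(x)=[4x-\tfrac12],\qquad d^2t^2(x)=dt^4d(x)=[4x-1],$$
and $t^8=0$. So $I\in\mathcal V$, and $l,r$ agree with (1).

**Every $A\in\mathcal V$ is a zoom semilattice.** All unary terms preserve finite joins. The first two axioms give $r\le\mathrm{id}\le l$.

Put $s=t^2$ and $m=ls$, so that $r=ms$. The fourth axiom says $lm=rl$. Composing with $s$ on the right gives $lr=rm$. By induction $l^nr=rm^n$ and $lm^n=r^nl$. Hence
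$$l^nr=rm^n\le lm^n=r^nl.$$

**Every character $f$ of $A$ respects $h$.** We treat $m,s,t,h$ in turn.

*The term $m$.* The maps $l,r$ separate the points of $I$, and $lm=rl$ and $rm=lr$. So $f$ respects $m$ by cancellation.

*The term $s$.* The values $l(y)=[2y]$ and $m(y)=[2y-\frac12]$ determine $\min(y,\frac34)$. Since $ls=m$ and $ms=r$, cancellation gives
$$\min\left(f(sa),\tfrac34\right)=s(f(a))\qquad(a\in A).$$
In particular, $f(sa)\ge s(f(a))$ for all $a$. The last axiom then gives
$$0=f(s^4a)\ge s^3(f(sa))=\left(f(sa)-\tfrac34\right)^+.$$
So $f(sa)\le\frac34$, and $f$ respects $s$.

*The term $t$.* The maps $d^2s^k(x)=[4x-k]$, for $0\le k\le3$, separate the points of $I$. By the third axiom, $d^2s^kt=d^2ts^k=dsds^k$. So $f$ respects $t$ by cancellation.

*The operation $h$.* Put $y_k=f(h^ka)$. Apply $f$ to $th^ka=h^{k+1}a\vee d^2h^{k+4}a$. Since $t\le\frac78$ on $I$, no truncation at $1$ occurs, and
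$$t(y_k)=\max(y_{k+1},4y_{k+4})\qquad(k\ge0).\tag{6}$$
Thus $y_4\le\frac7{32}$, $y_5\le\frac3{32}$, and $y_k=0$ for $k\ge6$. Equation (6) now gives $y_{k+1}=t(y_k)$ for $k\ge2$, so $y_5=(y_2-\frac38)^+$.

We have $4y_5\le y_2$: this is trivial if $y_5=0$, and otherwise $y_2=y_5+\frac38\ge4y_5$. So (6) also gives $y_2=t(y_1)$. Hence $y_4=(y_1-\frac38)^+$, and
$$t(y_0)=\max\left(y_1,\,4y_1-\tfrac32\right).$$
The right side is strictly increasing in $y_1$. Comparison with (5) yields $y_1=h(y_0)$, as required.

By Lemma 6 and (2), the Archimedean members of $\mathcal V$ are now exactly the subalgebras of powers of $I$, up to isomorphism. The complete members correspond to the uniformly closed subalgebras.

**The terms in $G=\{d,h\}$ are dense in $W$.** Let $O=\{w(1):w\in T_G\}$. This set is invariant under $d,h,t$ and contains $t(1)=\frac78$. On $[\frac58,\frac78]$ we have
$$dth(x)=\tfrac x2+\tfrac7{16},\qquad tdth(x)=\tfrac x2+\tfrac5{16}.$$
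These maps send that interval affinely onto its right and left halves. So $O$ is dense in $[\frac58,\frac78]$. The term $d^2t^5$ maps this interval onto $I$, so $O$ is dense in $I$.

Given $p,q,y,\varepsilon$ as in Theorem 1(2)(c), choose a cell $J\subseteq[p,q]$ and a term $w$ with $|w(1)-y|<\varepsilon$. The term $wz_J$ vanishes at $p$ and equals $w(1)$ on $[q,1]$. Write it as a join of words and take a word with the largest value at $q$. This verifies (c), so Theorem 1 gives the dual equivalence.

**One operation does not suffice.** If $G=\{g\}$ satisfies (R1), then $g\in\{0,\mathrm{id}\}$, because $g$ commutes with itself. But then $x\mapsto x^2$ commutes with $G$, contradicting (R1). The same map rules out $G=\varnothing$. ∎

## 5. Proof of Theorem 3

Since $\tau^2=\tau+1$, both $LLR$ and $RRL$ act on $I$ as $x\mapsto\min((\tau^3x-\tau)^+,1)$. Also $L$ and $R^2$ are the maps (1) for $\theta=1/\tau$. So $I$ is a golden poset.

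**Representation.** In any golden poset, put $m=LR$. Then
$$lm=LLR=RRL=rl,\qquad rm=RRLR=LLRR=l^2r.$$
Hence $l^nr\le l^{2n}r=rm^n\le lm^n=r^nl$, so we have a zoom poset.

Every character respects $m$, by cancellation with $l,r$. The maps $lr^n$, for $n\ge0$, separate the points of $I$, because they are the $z_J$ for a family of cells covering $[0,1)$. Since $lr^nR=mr^n$, cancellation shows that every character respects $R$.

By Lemma 6 and (2), the complete golden posets are, up to isomorphism, the uniformly closed $\{L,R\}$-invariant subsets of powers of $I$.

For $a,b\in I^S$, the inequalities $l^nb\le r^na$ all hold exactly when, at each coordinate, $b=0$ or $a=1$. This is equivalent to $(a,b)=(lc,rc)$ for a necessarily unique $c\in I^S$. So the two definitions of stackability in §1 agree on these subsets. By (D2), each $D(X)$ is a complete stackable golden poset.

**Approximation.** Let $u\in U$. Let $J_1,\dots,J_N$ be the cells obtained after $n$ rounds of splitting, listed from left to right. Choose cells $K_i\subseteq u^{-1}(\operatorname{int}J_i)$. Let $v_n\in U$ map each $K_i$ affinely onto $J_i$ and be constant on each remaining interval. Then
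$$z_{J_i}v_n=z_{K_i}\ \text{ on }I,\qquad \|u-v_n\|_\infty\le\max_i|J_i|\longrightarrow0.\tag{7}$$

**Essential surjectivity.** Let $B\subseteq I^S$ be uniformly closed, $\{L,R\}$-invariant and stackable, and let $a\in B$. By (7), $z_Jv_na\in B$ for every cell $J$ of depth $n$. Stackability and downward induction on depth give $v_na\in B$. Since $B$ is closed, $ua\in B$. So $B$ is $U$-invariant, and (D2) applies.

**Full faithfulness.** Let $H:D(X)\to D(Y)$ be a morphism of golden posets. By (7),
$$z_{J_i}H(v_na)=H(z_{K_i}a)=z_{K_i}H(a)=z_{J_i}v_nH(a).$$
The $z_{J_i}$ separate the points of $I$, so $H(v_na)=v_nH(a)$. The map $H$ does not increase $\rho$, so it is uniformly continuous by (2). Hence $H(ua)=uH(a)$, and (D1) applies.

**One operation does not suffice.** For the three-element chain we have $D(3)\cong I$. The three endomorphisms of $3$ induce the identity and the constants $0,1$ on $I$. A single operation $g\in U$ is an endomorphism of $(I,\le,g)$, so fullness would force $g=\mathrm{id}$. But then, as with no operations, every monotone self-map of $I$ is an endomorphism. This contradicts fullness. ∎

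## 6. Proof of Theorem 4

**Regular projectives.** Suppose that $E\in\mathsf{CL}$ is injective with respect to regular monomorphisms and has more than one point.

The inclusion $\{0,1\}\to I^\circ$ is the equalizer of $\mathrm{id}$ and $x\mapsto x^2$. So the morphism $0\mapsto\top$, $1\mapsto\bot$ extends to $\gamma:I^\circ\to E$. Since $C(E)$ separates points, some $a\in C(E)$ has $a(\bot)>0$. Then $u=a\gamma\in W$ satisfies $u(1)>0$. Put
$$\theta=\max\{x:u(x)\le u(1)/2\}.$$
We have $0<\theta<1$, $u(\theta)>0$, and $u(x)>u(\theta)$ for all $x>\theta$.

With $l,r$ as in (1), the morphism $j=(l,r):I^\circ\to(I^\circ)^2$ is an isomorphism onto $\{(y,z):y=1\text{ or }z=0\}$. This set is the equalizer of the two morphisms $(I^\circ)^2\to(I^\circ)^{\mathbb N}$ given by
$$(y,z)\mapsto(y)_n,\qquad (y,z)\mapsto\bigl(\max(y,\min(nz,1))\bigr)_n.$$
So $j$ is a regular monomorphism, and $\gamma=\tilde\gamma j$ for some $\tilde\gamma:(I^\circ)^2\to E$.

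Put $v(y)=a\tilde\gamma(y,0)$ and $w(z)=a\tilde\gamma(0,z)$. Then $v,w\in W$ and
$$u(x)=\max(vl(x),wr(x)).$$
In particular, $v(1)=u(\theta)>0$. For $x>\theta$ close to $\theta$, we have $l(x)=1$ and $wr(x)<v(1)$. Hence $u(x)=u(\theta)$, a contradiction.

**Consequences for axiomatizability.** Let $\mathcal K$ be monadic over a power of $\mathsf{Set}$, or a class of structures closed under products and substructures. In both cases, the functors assigning to an object its individual sorts are jointly faithful. Each is represented by a free object on one generator.

Images of homomorphisms are subobjects in $\mathcal K$, so regular epimorphisms are surjective on each sort. The free objects are therefore regular projective.

If $\mathcal K\simeq\mathsf{CL}^{\mathrm{op}}$, these free objects all correspond to the one-point lattice, and so are initial. Then every sort of every object is a singleton, and any two parallel morphisms agree. This is false in $\mathsf{CL}^{\mathrm{op}}$.

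**Failure of regularity.** Let $Q=\mathbb Q\cap(0,1)$. Let $P$ be the power set of $Q$, and let $\Lambda\subseteq P$ be the lattice of lower sets. The inclusion $i:\Lambda\to P$ is a regular monomorphism. Indeed, it is the equalizer of two morphisms into a power of $2$, whose coordinates, for $p<q$ in $Q$, send $S$ to the truth values of "$q\in S$" and "$p,q\in S$". The map
$$\pi:\Lambda\to I^\circ,\qquad \pi(S)=1-\sup S,$$
is a surjective morphism, where $\sup\varnothing=0$.

Every $b\in C(P)$ has countable range. To see this, put $\varepsilon_q=b(Q\setminus\{q\})$, so that $b(S)=\sup_{q\notin S}\varepsilon_q$. Since $Q$ is the directed union of its finite subsets $F$, we have $\inf_Fb(F)=b(Q)=0$. So for each $\delta>0$, only finitely many $\varepsilon_q$ exceed $\delta$. Every value of $b$ is therefore $0$ or some $\varepsilon_q$.

Now let $\alpha:P\to Z$ and $\beta:I^\circ\to Z$ be morphisms with $\alpha i=\beta\pi$. For $a\in C(Z)$, the range of $a\beta$ lies in that of $a\alpha$, and so is countable. Since $a\beta:I\to I$ is continuous, it is constant. As $C(Z)$ separates points, $\beta$ is constant.

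Thus the pushout of the regular monomorphism $i$ along $\pi$ cannot be a monomorphism. Regular epimorphisms in $\mathsf{CL}^{\mathrm{op}}$ are therefore not stable under pullback, and $\mathsf{CL}^{\mathrm{op}}$ is not regular. ∎
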